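\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\st}{\le_{\mathrm{st}}}
\newcommand{\Hs}{\mathcal{H}^{*}}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}

\title{Entry monotonicity in pools of independent risks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A risk pool is entry monotone if no member pays more after someone else joins. For independent losses, efficient rules with this property, called population monotonic allocation schemes (PMAS), have been obtained under log-concavity or under a compatibility condition on the prices of different coalitions. We drop these hypotheses for agents with heterogeneous concave distortion risk measures. We construct an explicit entry-monotone rule that recovers at least $1/84$ of the risk loading of every coalition, whatever the number of agents, their loss distributions and their distortions. Full recovery is impossible in general. Six agents with independent two-point losses and a common Expected Shortfall can have no PMAS at all, and no fraction above $2/3$ can be guaranteed. We then give two exact results that need no assumption on the shape of the distributions. Every pool of at most four agents has a PMAS. For any number of agents, a common distortion $h$ makes every pool of independent risks a convex game if and only if $h$ is the identity or $-1/h''$ is positive and concave.
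\end{abstract}

\section{Introduction}\label{sec:intro}

An insurer or a government that helps to found a risk pool wants to know that later admissions will not raise its premium. When risks are evaluated in money, this is a question about a cooperative cost game. One asks for a division of the cost of every coalition in which no agent's share rises as the coalition grows. Such a family of divisions is a population monotonic allocation scheme, or PMAS \citep{sprumont}.

\citet{bwl} prove that risk-sharing games with convex risk measures are totally balanced, and they give sufficient conditions for a PMAS. Their main pricing criterion (Theorem~9) assumes that the state prices of nested coalitions are compatible. Their result for independent risks (Corollary~3) keeps this assumption, and their Appendix~C shows that Arrow--Debreu pricing can violate it with three independent Bernoulli losses. This leaves open whether some other rule always works.

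Independence is the natural case in which to expect such a rule, because an entrant can then neither hedge nor duplicate the loss of any particular incumbent. We show that independence does not guarantee a PMAS, but that it does guarantee one up to a universal constant. We also identify pool sizes and risk measures for which no constant is lost.

\subsection{Contributions and literature}\label{ss:contributions}

We consider independent losses and continuous concave distortions, which may differ across agents. The \emph{loading} of a coalition is its cost minus its expected loss.

Our first result removes the compatibility condition at the price of a constant. Theorem~\ref{thm:approx} gives an entry-monotone rule that collects all of the expected loss and between $1/84$ and all of the loading, in every coalition. The rule uses only the data of the current members, so it is myopic in the sense of \citet{bwl}.

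Our second result shows that some constant must be lost. Theorem~\ref{thm:counter} gives a six-agent pool with no PMAS, and larger pools in which the recoverable fraction is at most $2/3+o(1)$. The restriction to distortions is also needed. For general law-invariant coherent risk measures, the recoverable fraction can be of order $n^{-1/2}$ or smaller with $n$ agents (Proposition~\ref{prop:coherent}).

The remaining results give exact schemes. Theorem~\ref{thm:four} shows that a PMAS always exists with at most four agents. Theorem~\ref{thm:convex} characterizes the distortions for which every pool of independent risks is a convex game. For these distortions the Shapley value is a PMAS in pools of any size.

The closest earlier results assume log-concavity. \citet{chw} prove entry monotonicity of dual pricing for independent log-concave risks. \citet{cghw} prove that newsvendor games with independent log-concave demands have a PMAS. Newsvendor games are a special case of our model, so Theorem~\ref{thm:counter} shows that log-concavity cannot simply be deleted from their theorem. We know of no earlier example with independent risks in which every rule fails. \citet{ons} study the convexity of newsvendor games and give non-convex examples.

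Several of our tools come from elsewhere. Conditional mean risk sharing is due to \citet{dd}. Its contraction under entry is Corollary~2 of \citet{bwl}, and its monotonicity under log-concavity goes back to \citet{efron}. Approximate budget recovery is standard in cost sharing, and Proposition~\ref{prop:coherent} uses the averaging method of \citet{imm}. \citet{nr} describe the games that have a PMAS by linear inequalities, including the four-person case. We prove directly the four-person criterion that we need, and claim novelty only for the fact that independent risks satisfy it. The condition in Theorem~\ref{thm:convex} is the one under which \citet{lo} prove that $\Phi$-entropies are convex, and our sufficiency proof rests on that fact.

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:general} treats arbitrary pools, and Section~\ref{sec:exact} treats exact schemes. Section~\ref{sec:conclusion} lists what remains open. The proofs are in Appendix~\ref{app:proofs}.

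\section{Preliminaries}\label{sec:prelim}

\subsection{Risk measures}

Random variables are integrable and represent losses. The probability space is atomless and carries whatever auxiliary variables we need. In this paper a \emph{distortion} is a continuous, concave, nondecreasing function $h:[0,1]\to[0,1]$ with $h(0)=0$ and $h(1)=1$. Its risk measure is
\[
\rho_h(Y)=\int_0^\infty h(\P(Y>x))\dd x+\int_{-\infty}^0\bigl[h(\P(Y>x))-1\bigr]\dd x .
\]
Expected Shortfall $\ES_\beta$ corresponds to $h(s)=\min\{s/(1-\beta),1\}$.

Put $G(s,u):=\min\{s,u\}-su$. For $u\in[0,1]$, define
\begin{equation}\label{eq:L}
L_Y(u):=\int_\R G(\P(Y>x),u)\dd x=\max\{\Cov(Y,\varphi):\ 0\le\varphi\le1,\ \E[\varphi]=u\}.
\end{equation}
For $u>0$ this equals $u(\ES_{1-u}(Y)-\E[Y])$. We use three standard facts; see \citet[Chapter~3]{ss} for the second.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} The function $L_Y$ is continuous and concave, and vanishes at $0$ and $1$. The map $Y\mapsto L_Y(u)$ is subadditive, positively homogeneous, $L^1$-continuous and unchanged by adding constants. Also $L_{-Y}(u)=L_Y(1-u)$.
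\item\label{L2} We have $L_Y\le L_{Y'}$ if and only if $Y-\E[Y]$ is below $Y'-\E[Y']$ in convex order. Hence conditional expectations lower $L$, adding an independent variable raises $L$, and inequalities $L_{Y_i}\le L_{Y_i'}$ pass to sums of independent variables.
\item\label{L3} Let $m_h:=-h''$, a nonnegative measure on $(0,1)$, and write $\langle h,\ell\rangle:=\int\ell\dd m_h$. Since $h(s)-s=\int G(s,u)\,m_h(\mathrm du)$, we have $\rho_h(Y)=\E[Y]+\langle h,L_Y\rangle$. If $\ell$ is continuous, concave and zero at $0$ and $1$, then $\langle h,\ell\rangle=\int(h(s)-s)\,m_\ell(\mathrm ds)$, which is nondecreasing in $h$.
\end{enumerate}

\subsection{Risk-sharing games}

Agent $i\in[n]:=\{1,\dots,n\}$ holds the loss $\zeta_i$, with mean $\mu_i$. Write $X_A:=\sum_{i\in A}\zeta_i$. The cost $C(A)$ of a coalition is the least total evaluation that its members can reach by reallocating $X_A$. Its loading is $D(A):=C(A)-\E[X_A]$. The next assumption holds everywhere except in Proposition~\ref{prop:coherent}.

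\begin{assumption}\label{ass}
The losses $\zeta_1,\dots,\zeta_n$ are independent. Agent $i$ uses $\rho_{h_i}$ for a distortion $h_i$, and $\rho_{h_i}(\zeta_i)<\infty$.
\end{assumption}

With $h_A:=\min_{i\in A}h_i$, the lower-envelope formula \citep[Appendix~B]{bwl} reads
\[
C(A)=\rho_{h_A}(X_A),\qquad\text{that is,}\qquad D(A)=\langle h_A,L_{X_A}\rangle .
\]

\begin{definition}\label{def:pmas}
A rule assigns a cost $C_i(A)=\mu_i+y_i(A)$ to each member $i$ of each nonempty coalition $A$. It is \emph{entry monotone} if $C_i(B)\le C_i(A)$ whenever $i\in A\subseteq B$. For $\alpha\in(0,1]$, an entry-monotone rule is an \emph{$\alpha$-PMAS} if
\[
\alpha D(A)\le\sum_{i\in A}y_i(A)\le D(A)\qquad\text{for every }A.
\]
A $1$-PMAS is called a \emph{PMAS}.
\end{definition}

No subgroup can object to an $\alpha$-PMAS, since $\sum_{i\in A}C_i(B)\le\sum_{i\in A}C_i(A)\le C(A)$ for $A\subseteq B$. For $\alpha=1$, the gains $\rho_{h_i}(\zeta_i)-C_i(A)$ form a PMAS of the gain game of \citet{bwl}. That game is called \emph{convex} when $C$ is submodular.

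\section{Entry monotonicity for arbitrary independent risks}\label{sec:general}

\subsection{Dyadic conditional-mean allocations}

A first idea is to charge agent $i$ the evaluation $\rho_{h_A}(\E[\zeta_i\mid X_A])$, which falls under entry. The difficulty is that the conditional means need not be comonotonic. If the aggregate loss reveals every individual loss, then they carry no diversification at all. We avoid this by replacing each loss with a surrogate built from jumps whose sizes are powers of two.

\begin{definition}
A \emph{dyadic family} is a countable family of independent variables $Y_j=a_j(\xi_j-p_j)$, where $a_j\in2^\Z:=\{2^k:k\in\Z\}$, $\xi_j$ is Bernoulli with mean $p_j$, and $\sum_j\E|Y_j|<\infty$.
\end{definition}

Conditional means in a dyadic family are comonotonic up to a constant factor, in the following sense. This is the main technical step of the paper.

\begin{proposition}\label{prop:dyadic}
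If $(Y_j)$ is a dyadic family with sum $S$, then $\sum_jL_{\E[Y_j\mid S]}\le7L_S$ on $[0,1]$.
\end{proposition}

Let $I$ range over the intervals $(2^k,2^{k+1})$ and $(-2^{k+1},-2^k)$, $k\in\Z$. Define
\[
p_{i,I}:=\frac1{|I|}\int_I\P(\zeta_i-\mu_i>x)\dd x,\qquad
\hat\zeta_i:=\sum_I|I|\,(\xi_{i,I}-p_{i,I}),\qquad
\hat X_A:=\sum_{i\in A}\hat\zeta_i,
\]
where the $\xi_{i,I}$ are independent Bernoulli variables with means $p_{i,I}$. The terms form a dyadic family, because $\sum_I|I|p_{i,I}(1-p_{i,I})\le\E|\zeta_i-\mu_i|$. The surrogates are only a device for computing premiums. The pool still shares its actual loss efficiently.

\begin{theorem}\label{thm:approx}
Under Assumption~\ref{ass}, the rule
\begin{equation}\label{eq:rule}
C_i(A):=\mu_i+\frac1{14}\,\rho_{h_A}\bigl(\E[\hat\zeta_i\mid\hat X_A]\bigr),\qquad i\in A,
\end{equation}
is a $\frac1{84}$-PMAS.
\end{theorem}

The theorem can be read in two other ways. Multiplying the loadings in \eqref{eq:rule} by $84$ gives an entry-monotone rule that always covers $C(A)$ and charges a total loading of at most $84D(A)$. Rescaling them within each coalition gives an exactly balanced rule under which no sequence of entries multiplies an incumbent's loading by more than $84$. We have not tried to optimize the constant. What matters is that it does not depend on $n$, on the laws, or on the distortions.

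\subsection{Full recovery is impossible}

\begin{theorem}\label{thm:counter}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $0<\varepsilon\le1/6$, and let six agents use $\ES_\beta$ with $\beta=1-\varepsilon^8$. Suppose that their losses are independent and equal to zero except as follows:
\[
\begin{array}{l|cccccc}
\text{agent}&1&2&3&4&5&6\\\hline
\text{loss}&1&1&1&2&2&2\\
\text{probability}&\varepsilon^2&\varepsilon^3&\varepsilon^4&\varepsilon^6&\varepsilon^5&\varepsilon^4
\end{array}
\]
Then the pool has no PMAS.
\item For every $\alpha>2/3$, some pool of independent two-point losses with a common Expected Shortfall has no $\alpha$-PMAS.
\end{enumerate}
\end{theorem}

In part (i), any four consecutive agents lose at least $3$ with probability at least $1-\beta$. Any three consecutive agents exceed $2$ only with a much smaller probability. A PMAS would force the three coalitions of the first kind to cost no more in total than the four coalitions of the second kind, and $3\cdot3>4\cdot2$. The inequality is strict, so the example survives smoothing of the laws. It extends to every $n\ge6$ by adding agents.

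Theorems~\ref{thm:approx} and~\ref{thm:counter} place the best universal fraction in $[1/84,2/3]$.

\begin{example}[Newsvendor games]
Retailers with independent demands $\zeta_i$ share an inventory, with unit shortage cost $b$ and unit holding cost $c$. The least expected cost of coalition $A$ is $(b+c)L_{X_A}(c/(b+c))$. This is a multiple of the loading under $\ES_\beta$ with $\beta=b/(b+c)$. So a newsvendor game with independent demands need not have a PMAS, but an entry-monotone rule can always recover a fixed fraction of its cost.
\end{example}

Theorem~\ref{thm:approx} does not extend to all the convex risk measures allowed by \citet{bwl}, even coherent ones.

\begin{proposition}\label{prop:coherent}
Let $m\ge2$ and $\alpha>(2m-1)/m^2$. There is a pool of $n=m^2$ agents, with independent two-point losses and a common law-invariant coherent risk measure, that has no $\alpha$-PMAS.
\end{proposition}

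\section{Exact entry monotonicity}\label{sec:exact}

\subsection{Small pools}

Every totally balanced three-person game has a PMAS, but this fails for four persons \citep{sprumont}. Independence gains one more agent.

\begin{theorem}\label{thm:four}
Under Assumption~\ref{ass}, every pool of at most four agents has a PMAS.
\end{theorem}

The case $m=2$ of Proposition~\ref{prop:coherent} shows that distortions are needed here too. Independence enters the proof through the following inequality, which holds for every $n$. It says that the cost of a pair always covers both members' marginal costs, even when these are measured in two different larger pools. Write $\Delta_i(B):=D(B\cup\{i\})-D(B)$ and
\[
M_{ij}:=\max\{\Delta_i(B):\ j\in B\subseteq[n]\setminus\{i\}\}.
\]

\begin{proposition}\label{prop:pair}
For all $i\ne j$, we have $M_{ij}+M_{ji}\le D(\{i,j\})$.
\end{proposition}

\subsection{Seniority allocations and convex games}

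The \emph{seniority rule} charges each member the increase in cost that it causes when added to the members with smaller index:
\begin{equation}\label{eq:seniority}
C_i(A):=\rho_{h_A}(X_{A\cap[i]})-\rho_{h_A}(X_{A\cap[i-1]}),\qquad i\in A.
\end{equation}
These shares sum to $C(A)$. Let $\Hs$ consist of the identity and of the distortions $h$ that are twice continuously differentiable on $(0,1)$, with $h''<0$ and $-1/h''$ concave.

\begin{theorem}\label{thm:convex}
For a distortion $h$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $h\in\Hs$;
\item every pool of independent risks in which all agents use $\rho_h$ is a convex game;
\item the seniority rule is a PMAS in every such pool;
\item the seniority rule is a PMAS in every such pool of three agents with finitely valued losses.
\end{enumerate}
In this case the coalition-wise Shapley value is also a PMAS in every such pool.
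\end{theorem}

\begin{example}
The class $\Hs$ contains the Gini distortions $s+\lambda s(1-s)$ and the entropy distortions $s-\lambda s\log s$, for $\lambda\in[0,1]$. It contains the dual-power distortion $1-(1-s)^\theta$, $\theta\ge1$, exactly when $\theta\le2$. It contains no Expected Shortfall with $\beta\in(0,1)$.
\end{example}

The seniority rule also accommodates agents who differ in risk aversion. For instance, the next result covers $h_i(s)=s+\lambda_i(h(s)-s)$ with $h\in\Hs$ and arbitrary $\lambda_i\in[0,1]$.

\begin{corollary}\label{cor:hetero}
Suppose that $h_1,\dots,h_n\in\Hs$ and that, for each pair $i,j$, one of $h_i-h_j$ and $h_j-h_i$ is concave. Then the seniority rule is a PMAS.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

For distortion risk measures, independence alone gives entry monotonicity up to a universal fraction of the loading, and this fraction cannot be one. It gives exact entry monotonicity for four agents, and for any number of agents with a common distortion in $\Hs$.

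We have not settled three questions. The first is whether five agents always have a PMAS. The second is whether a PMAS can fail under Expected Shortfall at moderate levels, since Theorem~\ref{thm:counter} uses $\beta\ge1-6^{-8}$. The third is the best constant in $[1/84,2/3]$. Note also that Theorem~\ref{thm:convex} characterizes convexity and the seniority rule. It does not exclude other schemes for distortions outside $\Hs$.

\appendix

\section{Proofs of the main text}\label{app:proofs}

\subsection{The dyadic rule}

In this subsection we fix $u\in(0,1)$ and put $v:=u(1-u)$. Note that $G(s,u)\le v$ for all $s$, and that $L_{a(\xi-p)}(u)=aG(p,u)$ for $a>0$ and a Bernoulli variable $\xi$ with mean $p$. We also use the following fact repeatedly. If $W$ is independent of $(Y,S)$, then $\E[Y\mid S+W]=\E[\E[Y\mid S]\mid S+W]$, so \ref{L2} gives
\begin{equation}\label{eq:contract}
L_{\E[Y\mid S+W]}\le L_{\E[Y\mid S]}.
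\end{equation}

The first lemma separates large jumps, which are rare enough to behave additively, from small ones.

\begin{lemma}\label{lem:threshold}
For a dyadic family with sum $S$, there is $\tau\in\{0\}\cup2^\Z$ such that
\[
4\tau v+\sum_{j:\,a_j>\tau}a_jG(p_j,u)\le6L_S(u).
\]
\end{lemma}

\begin{proof}
Let $J_+:=\{j:p_j\le u\}$. On $J_+$ we have $G(p_j,u)=(1-u)p_j$, and $\sum_{J_+}a_jp_j<\infty$. Let $\tau_+$ be the infimum of those $\tau\in2^\Z$ for which $\sum_{j\in J_+,\,a_j>\tau}p_j\le u$. The variable $V:=\sum_{j\in J_+,\,a_j>\tau_+}a_j\xi_j$ is nonnegative and has $\P(V>0)\le u$. By \eqref{eq:L} and \ref{L2},
\begin{equation}\label{eq:large}
\sum_{j\in J_+,\,a_j>\tau_+}a_jG(p_j,u)=(1-u)\E[V]=L_V(u)\le L_S(u).
\end{equation}

We claim that $\tau_+v\le L_S(u)$. Assume $\tau_+>0$, so that $\sum_{j\in J_+,\,a_j\ge\tau_+}p_j>u$. Among these indices choose a finite set $F$ and an index $k\notin F$ with $\lambda:=\sum_{j\in F}p_j\le u<\lambda+p_k$. Let $\chi$ be the indicator that $\xi_j=1$ for some $j\in F$, and put $\pi:=\E[\chi]\le\lambda$ and $r:=(u-\pi)/(1-\pi)$. By \eqref{eq:L}, there is a $[0,1]$-valued function $\psi$ of $\xi_k$ with $\E[\psi]=r$ and $\Cov(\xi_k,\psi)=G(p_k,r)$. The variable $\varphi:=1-(1-\chi)(1-\psi)$ has mean $u$. It satisfies $\Cov(\xi_j,\varphi)=(1-u)p_j$ for $j\in F$, and
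\[
\Cov(\xi_k,\varphi)=(1-\pi)G(p_k,r)=\min\{p_k(1-u),(u-\pi)(1-p_k)\}\ge(1-u)(u-\lambda).
\]
It is independent of the other $\xi_j$. Hence $L_S(u)\ge\Cov(S,\varphi)\ge\tau_+v$, as claimed.

Apply the same argument to the family $(-Y_j)$ at level $1-u$, on the indices with $p_j>u$. Since $G(1-p,1-u)=G(p,u)$, this gives $\tau_-$ with $\tau_-v\le L_S(u)$ and the analogue of \eqref{eq:large}. Take $\tau:=\max\{\tau_+,\tau_-\}$.
\end{proof}

The second lemma handles the small jumps. Its error term does not depend on their number.

\begin{lemma}\label{lem:small}
Let $(Y_j)_{j\in F}$ be a finite dyadic family with sum $S_F$, and suppose $a_j\le\tau\in2^\Z$ for all $j\in F$. Then $\sum_{j\in F}L_{\E[Y_j\mid S_F]}(u)\le L_{S_F}(u)+4\tau v$.
\end{lemma}

\begin{proof}
Rescale so that all $a_j$ lie in $\{1,2,\dots,2^K\}$ with $2^K=\tau$. Work with $Z_j:=a_j\xi_j$, and let $N_k:=\sum_{j:\,a_j=2^k}\xi_j$. Sums of independent Bernoulli variables have log-concave laws on $\Z$. To avoid null conditioning events, add an independent variable $Z_0$, with $0\notin F$, such that $\P(Z_0=z)$ is proportional to $\delta^{|z|}$ for $z\in\Z$, where $0<\delta<1$. Put $S_{-1}:=Z_0$ and $S_k:=S_{k-1}+2^kN_k$ for $0\le k\le K$. Let $f_k>0$ be the mass function of $S_k$.

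\emph{Step 1: total positivity.} A kernel on $\Z\times\Z$ is $\mathrm{TP}_2$ if it is nonnegative and its $2\times2$ minors, with rows and columns in increasing order, are nonnegative. For log-concave $f$ the kernel $f(s-m)$ is $\mathrm{TP}_2$, and a composition of $\mathrm{TP}_2$ kernels is $\mathrm{TP}_2$ \citep{karlin}. We claim that $P_k(s,m):=f_{k-1}(s-2^km)$ is $\mathrm{TP}_2$. For $k=0$ this is the log-concavity of $f_{-1}$. If it holds for $k$, then
\[
f_k(s-2^km)=\sum_{m'}P_k(s,m')\,\P(N_k=m'-m)
\]
is $\mathrm{TP}_2$ in $(s,m)$. Restricting to even $m$ gives the claim for $k+1$.

\emph{Step 2: conditional laws.} Fix $k$, and let $N(s)$ have the law of $N_k$ given $S_k=s$. Its mass at $m$ is proportional to $\P(N_k=m)P_k(s,m)$. By Step~1, $N(s)$ increases with $s$ in the likelihood ratio order, hence in the usual stochastic order $\st$. The mass of $N(s+2^k)-1$ at $m$ is proportional to $\P(N_k=m+1)P_k(s,m)$. So log-concavity of $N_k$ gives $N(s+2^k)\st N(s)+1$. For $s'\le s$ and $r:=\lceil(s-s')/2^k\rceil$, we obtain $N(s)\st N(s'+2^kr)\st N(s')+r$. Since $s'+2^kr\le s+2^k$, it follows that
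\begin{equation}\label{eq:shift}
s'-2^kN(s')\st s-2^kN(s)+2^k .
\end{equation}
Here $s-2^kN(s)$ has the law of $S_{k-1}$ given $S_k=s$.

\emph{Step 3: monotone majorants.} For each summand $Z_j$ of $S_k$, including $Z_0$, define the nondecreasing function $g_j^k(s):=\sup_{s'\le s}\E[Z_j\mid S_k=s']$. We show by induction that
\begin{equation}\label{eq:majorant}
\sum_jg_j^k(s)\le s+2^{k+1}.
\end{equation}
For $k=-1$ the left side is $s$. Let $k\ge0$ and $s'\le s$. If $Z_j$ is a summand of $S_{k-1}$, then independence and \eqref{eq:shift} give
\[
\E[Z_j\mid S_k=s']\le\E[g_j^{k-1}(S_{k-1})\mid S_k=s']\le\E[g_j^{k-1}(S_{k-1}+2^k)\mid S_k=s].
\]
If $a_j=2^k$, then $\E[Z_j\mid N_k]$ is nondecreasing in $N_k$, because $N_k-\xi_j$ is log-concave. So Step~2 gives $\E[Z_j\mid S_k=s']\le\E[Z_j\mid S_k=s]$. Taking suprema, summing, and using the induction hypothesis, we get
\[
\sum_jg_j^k(s)\le\E[S_{k-1}+2^k+2^k+2^kN_k\mid S_k=s]=s+2^{k+1}.
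\]

\emph{Step 4: conclusion.} Let $\varphi^*$ attain the maximum in \eqref{eq:L} for $S_K$. It equals $1$ when $S_K$ is above some threshold and $0$ when $S_K$ is below it. It therefore maximizes $\E[g(S_K)\varphi]$ over the same set of $\varphi$, for every nondecreasing $g$. Hence
\[
L_{\E[Z_j\mid S_K]}(u)\le\E[g_j^K(S_K)\varphi^*]-u\E[Z_j].
\]
By \eqref{eq:majorant}, the sum over $j\in F\cup\{0\}$ is at most $L_{S_K}(u)+2\tau u$. Discard the nonnegative term $j=0$ and let $\delta\to0$. Then $Z_0\to0$ and $\E[Z_j\mid S_K]\to\E[Z_j\mid S_F]$ in $L^1$. This gives the lemma with error $2\tau u$. Applying this to $(-Y_j)$ at level $1-u$ gives the error $2\tau(1-u)$. Finally, $\min\{u,1-u\}\le2v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dyadic}]
Take $\tau$ from Lemma~\ref{lem:threshold}. If $a_j>\tau$, then $L_{\E[Y_j\mid S]}(u)\le a_jG(p_j,u)$ by \ref{L2}. For any finite set $F$ of indices with $a_j\le\tau$, we combine \eqref{eq:contract}, Lemma~\ref{lem:small} and \ref{L2} to get
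\[
\sum_{j\in F}L_{\E[Y_j\mid S]}(u)\le L_{S_F}(u)+4\tau v\le L_S(u)+4\tau v.
\]
Take the supremum over $F$, add the two bounds, and apply Lemma~\ref{lem:threshold}.
\end{proof}

\begin{lemma}\label{lem:surrogate}
For every coalition $A$, we have $\frac16L_{X_A}\le L_{\hat X_A}\le2L_{X_A}$.
\end{lemma}

\begin{proof}
By \ref{L2} it suffices to treat one agent. Drop the index $i$, assume $\E[\zeta]=0$, and write $\bar F(x):=\P(\zeta>x)$. Take $\tau$ from Lemma~\ref{lem:threshold} for the terms of $\hat\zeta$. The intervals $I$ with $|I|\le\tau$ have total length $4\tau$. Use $G\le v$ on these intervals and Jensen's inequality on the others. This gives
\[
L_\zeta(u)=\sum_I\int_IG(\bar F(x),u)\dd x\le4\tau v+\sum_{|I|>\tau}|I|\,G(p_I,u)\le6L_{\hat\zeta}(u).
\]

For the other bound, subadditivity gives $L_{\hat\zeta}(u)\le\sum_I|I|G(p_I,u)$. Let $q$ be the quantile function of $\zeta$, and put $t:=q(1-u)$. The function $G(\cdot,u)$ is affine on $[0,u]$ and on $[u,1]$. So $|I|G(p_I,u)=\int_IG(\bar F(x),u)\dd x$ whenever $t\notin I$, and these terms sum to at most $L_\zeta(u)$. At most one interval contains $t$. Its length is at most $|t|$, so its term is at most $v|t|$. Since $L_\zeta(u)=\int_{1-u}^1q=-\int_0^{1-u}q$, we have $L_\zeta(u)\ge\max\{ut,-(1-u)t\}\ge v|t|$.
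\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $\ell_{i,A}:=L_{\E[\hat\zeta_i\mid\hat X_A]}$. As $\hat\zeta_i$ is centred, the loading in \eqref{eq:rule} is $y_i(A)=\langle h_A,\ell_{i,A}\rangle/14$. If $i\in A\subseteq B$, then $\ell_{i,B}\le\ell_{i,A}$ by \eqref{eq:contract}, and $h_B\le h_A$. So $y_i(B)\le y_i(A)$ by \ref{L3}.

The conditional means sum to $\hat X_A$, and each is a sum of conditional means of terms of one dyadic family. Subadditivity, Proposition~\ref{prop:dyadic} and Lemma~\ref{lem:surrogate} therefore give
\[
\tfrac16L_{X_A}\le L_{\hat X_A}\le\sum_{i\in A}\ell_{i,A}\le7L_{\hat X_A}\le14L_{X_A}.
\]
Integrate against $m_{h_A}$ and divide by $14$.
\end{proof}

\subsection{The counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix $k\ge3$, and put $K:=6k-10$ and $\beta:=1-\varepsilon^K$. For $i,j\in[k]$, agent $i$ loses $1$ with probability $\varepsilon^{2k-5+i}$, and agent $k+j$ loses $2$ with probability $\varepsilon^{4k-5-j}$. For $k=3$ this is the pool in part~(i). Define
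\[
A_r:=\{r+1,\dots,r+k\}\quad(0\le r\le k),\qquad B_r:=\{r,\dots,r+k\}\quad(1\le r\le k).
\]
Agent $i\le k$ belongs exactly to $B_1,\dots,B_i$ and $A_0,\dots,A_{i-1}$, and $A_{r-1}\subseteq B_r$. Agent $k+j$ belongs exactly to $B_j,\dots,B_k$ and $A_j,\dots,A_k$, and $A_r\subseteq B_r$. So every entry-monotone rule satisfies
\begin{equation}\label{eq:window}
\sum_{r=1}^k\sum_{i\in B_r}y_i(B_r)\le\sum_{r=0}^k\sum_{i\in A_r}y_i(A_r).
\end{equation}
The same inequality holds with $C_i$ in place of $y_i$.

Agents $r$ and $k+r$ both incur losses with probability $\varepsilon^K=1-\beta$. Hence $C(B_r)\ge3$. On the other hand, the bound $\ES_\beta(Y)\le t+\E[(Y-t)_+]/(1-\beta)$ with $t=2$ gives
\[
C(A_r)\le2+\varepsilon^{-K}\E[(X_{A_r}-2)_+].
\]
The event $X_{A_r}>2$ requires three losses of size $1$, or two losses of size $2$, or losses by agents $i$ and $k+j$ with $j\le r<i\le k$. The corresponding exponents of $\varepsilon$ are at least $6k-9$, $6k-9$ and $K+1$, and $6k-9=K+1$. So $C(A_r)\le2+O(\varepsilon)$ as $\varepsilon\to0$. All means are $O(\varepsilon)$. For an $\alpha$-PMAS, \eqref{eq:window} therefore gives $3k\alpha\le2(k+1)+O(\varepsilon)$. Taking $k$ large and then $\varepsilon$ small proves part~(ii).

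For part (i), let $k=3$. For $r=0,1,2,3$, the quantity $\varepsilon^{-8}\E[(X_{A_r}-2)_+]$ is at most, respectively,
\[
\varepsilon,\qquad\varepsilon+\varepsilon^2,\qquad\varepsilon+\varepsilon^2+2\varepsilon^3,\qquad2\varepsilon+2\varepsilon^2+2\varepsilon^3.
\]
For $\varepsilon\le1/6$ these sum to at most $26/27$. A PMAS would give $9\le\sum_rC(B_r)\le\sum_rC(A_r)\le8+26/27$, which is false.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coherent}]
Split the agents into groups $T_1,\dots,T_m$ of size $m$. For small $\delta>0$, put $p_1:=\delta^2$ and $p_{k+1}:=\delta^{k+2}p_k^m$. Each agent of $T_k$ loses $\delta^{-k}$ with probability $p_k$. All agents use the law-invariant coherent risk measure
\[
\rho(Y):=\max_{k\in[m]}\bigl\{(1-\delta^k)\E[Y]+\delta^k\ES_{1-p_k^m}(Y)\bigr\},
\]
so that $C(A)=\rho(X_A)$.

All means are at most $\delta$. We have $\delta^k\ES_{1-p_k^m}(X_{A\cap T_k})=|A\cap T_k|$, because these agents all lose together with probability at least $p_k^m$. For $i\in T_l$ with $l\ne k$, we have $\delta^k\ES_{1-p_k^m}(\zeta_i)\le\delta$. This follows from $\zeta_i\le\delta^{-l}$ if $l<k$, and from $\mu_i/p_k^m\le\delta$ if $l>k$. By monotonicity and subadditivity, $D(A)=\max_k|A\cap T_k|+O(\delta)$.

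Consider an $\alpha$-PMAS. Let $A$ contain one uniformly chosen agent from each group, independently across groups. Let $z_k$ be the expected loading in $A$ of the agent from $T_k$, so that $\sum_kz_k\le1+O(\delta)$. In the coalition $A\cup T_k$, an agent $i\in T_k$ pays at most its share in $(A\setminus T_k)\cup\{i\}$. Every other agent pays at most its share in $A$. Taking expectations gives $\alpha m\le mz_k+\sum_{l\ne k}z_l+O(\delta)$. Averaging over $k$ gives $\alpha m\le(2m-1)/m+O(\delta)$, which fails for small $\delta$.
\end{proof}

\subsection{Small pools}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
Let $E_{ij}$ be the least concave majorant of $L_{\zeta_i+\zeta_j}-L_{\zeta_j}$ on $[0,1]$. By \ref{L1} and \ref{L2}, $0\le E_{ij}\le L_{\zeta_i}$. So $E_{ij}$ is continuous and vanishes at $0$ and $1$. We first show that
\begin{equation}\label{eq:envelopes}
E_{ij}+E_{ji}\le L_{\zeta_i+\zeta_j}.
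\end{equation}
At a point where $E_{ij}=L_{\zeta_i+\zeta_j}-L_{\zeta_j}$, this follows from $E_{ji}\le L_{\zeta_j}$. The same holds with $i$ and $j$ exchanged. The points where one of the two majorants touches form a closed set that contains $0$ and $1$. On each complementary interval, the left side of \eqref{eq:envelopes} is affine and the right side is concave. This proves \eqref{eq:envelopes}.

For independent $Y$ and $W$, conditioning on $W$ in \eqref{eq:L} gives
\[
L_{Y+W}(u)=\max_\psi\bigl\{\Cov(W,\psi)+\E[L_Y(\psi)]\bigr\},
\]
where $\psi$ ranges over the $[0,1]$-valued functions of $W$ with mean $u$. Let $j\in B$ and $i\notin B$, and take $W=X_{B\setminus\{j\}}$. Use the maximizer $\psi$ for $Y=\zeta_i+\zeta_j$ as a candidate for $Y=\zeta_j$. With Jensen's inequality, this gives
\[
L_{X_B+\zeta_i}(u)-L_{X_B}(u)\le\E[E_{ij}(\psi)]\le E_{ij}(u).
\]
Since $h_{B\cup\{i\}}$ lies below both $h_B$ and $h_{\{i,j\}}$, \ref{L3} yields
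\[
\Delta_i(B)\le\langle h_{B\cup\{i\}},L_{X_B+\zeta_i}-L_{X_B}\rangle\le\langle h_{B\cup\{i\}},E_{ij}\rangle\le\langle h_{\{i,j\}},E_{ij}\rangle .
\]
Add the corresponding bound for $M_{ji}$ and use \eqref{eq:envelopes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
A PMAS restricts to any subset of the agents, so we may take $n=4$. Write $D_{ij}$ for $D(\{i,j\})$, and so on. By \ref{L1} and \ref{L3}, $D$ is subadditive and $3D([4])\le\sum_iD([4]\setminus\{i\})$. For distinct $i,j,k,l$, Proposition~\ref{prop:pair} gives $\Delta_k(\{i,j\})+\Delta_j(\{k,l\})\le D_{jk}$, that is,
\begin{equation}\label{eq:path}
D_{ijk}+D_{jkl}\le D_{ij}+D_{jk}+D_{kl}.
\end{equation}

We first choose the loading $x_{ij}$ of agent $i$ in each pair $\{i,j\}$. Let $\mathcal P$ be the compact set of arrays with $x_{ij}+x_{ji}=D_{ij}$ and $x_{ij}\ge M_{ij}$. It is nonempty by Proposition~\ref{prop:pair}. On $\mathcal P$ we have $x_{ij}\le D_{ij}-\Delta_j(\{i\})=D_i$. For $|A|\ge2$, define
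\[
z_i(A):=\min_{j\in A\setminus\{i\}}x_{ij},\qquad s_A:=\Bigl(D(A)-\sum_{i\in A}z_i(A)\Bigr)_+ .
\]
Pairs have $s_A=0$. We look for $x\in\mathcal P$ with $s_A=0$ for all $A$.

\emph{Step 1: minimal shortfalls are cycles.} Suppose that $s_A>0$ and that no proper subset of $A$ has a positive shortfall. Let $\sigma:A\to A$ select a minimizer in each $z_i(A)$. Any cycle $\Gamma\ne A$ of $\sigma$ satisfies $\sum_{i\in\Gamma}x_{i\sigma(i)}\ge D(\Gamma)$. Agents outside the cycles can be added one at a time, each after its image under $\sigma$. Adding $i$ raises $D$ by at most $M_{i\sigma(i)}\le x_{i\sigma(i)}$. By subadditivity, $s_A>0$ is therefore possible only if $\sigma$ is a single cycle through $A$. This holds for every selection $\sigma$, so all minimizers are unique.

Call an arc $j\to i$ of this cycle \emph{blocked} if $x_{ij}=M_{ij}$. If it is not blocked, we can raise $x_{ji}$ and lower $x_{ij}$ slightly within $\mathcal P$, which lowers $s_A$. If it is blocked, let $k=\sigma(i)$ and let $l$ be the fourth agent. Then
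\begin{equation}\label{eq:blocked}
x_{ij}=\Delta_i(\{j,l\}).
\end{equation}
Indeed, a coalition $B$ attaining $M_{ij}$ cannot contain $k$, because $M_{ik}\le x_{ik}<x_{ij}$. Nor can it equal $\{j\}$. That would give $x_{ji}=D_j$, whereas $x_{ji}$ is strictly below another share of $j$, which is at most $D_j$.

\emph{Step 2: triples.} Choose $x\in\mathcal P$ minimizing $\sum_{|T|=3}s_T^2$. Suppose that some triple has a positive shortfall, say with cycle $1\to2\to3\to1$. Raising $x_{12}$ affects only the triples $123$ and $124$. By minimality, either the arc $1\to2$ is blocked, or $s_{124}>0$ with cycle $2\to1\to4\to2$. The same alternative holds for the other two arcs.

If the second case occurs for $1\to2$, then $x_{14}<x_{12}<x_{13}$. The arc $3\to1$ is then not blocked, since \eqref{eq:blocked} would give $x_{13}=\Delta_1(\{3,4\})\le x_{14}$. The cycle $1\to3\to4\to1$ is also impossible, since it needs $x_{13}<x_{14}$. This contradicts the alternative for $3\to1$. By symmetry, all three arcs are blocked, and \eqref{eq:blocked} gives
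\[
x_{12}+x_{23}+x_{31}=\sum_{i<j}D_{ij}-D_{124}-D_{134}-D_{234}.
\]
By \eqref{eq:path} for the orders $(2,4,1,3)$ and $(1,2,3,4)$, this is at least $D_{123}$, a contradiction.

\emph{Step 3: the grand coalition.} Among the points of $\mathcal P$ with $s_T=0$ for all triples, choose one minimizing $s_{[4]}$. Suppose that $s_{[4]}>0$, with cycle $1\to2\to3\to4\to1$. Raising $x_{12}$ slightly raises $z_1$ by the same amount in both triples containing $\{1,2\}$, and lowers $z_2$ by at most that amount. So it creates no shortfall in a triple, and by minimality the arc $1\to2$ is blocked. The same holds for all four arcs. With indices modulo $4$, \eqref{eq:blocked} gives
\[
\sum_ix_{i,i+1}=2\sum_iD_{i,i+1}-\sum_{|T|=3}D(T)\ge D_{23}+D_{14}\ge D([4]).
\]
Here we used \eqref{eq:path} for the orders $(1,2,3,4)$ and $(3,4,1,2)$. This is again a contradiction, so all shortfalls vanish.

\emph{Step 4: the scheme.} We have $\Delta_i([4]\setminus\{i\})\le z_i([4])$ and
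\[
\sum_i\Delta_i([4]\setminus\{i\})\le D([4])\le\sum_iz_i([4]).
\]
So we can choose $y_i([4])\in[\Delta_i([4]\setminus\{i\}),z_i([4])]$ with sum $D([4])$. For every triple $T$, it follows that $\sum_{i\in T}y_i([4])\le D(T)\le\sum_{i\in T}z_i(T)$. So we can choose $y_i(T)\in[y_i([4]),z_i(T)]$ with sum $D(T)$. Together with $y_i(\{i,j\}):=x_{ij}$ and $y_i(\{i\}):=D_i$, these loadings form a PMAS.
\end{proof}

\subsection{Convex games}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
\emph{(i)$\Rightarrow$(ii).} The identity gives an additive game, so assume that $g:=-h''>0$ and that $1/g$ is concave. We must show that
\begin{equation}\label{eq:submod}
\rho_h(W+Z+Y)-\rho_h(W+Z)\le\rho_h(W+Y)-\rho_h(W)
\end{equation}
for independent $W,Y,Z$ with finite evaluations. Replace each variable by its conditional expectations along an increasing sequence of finite $\sigma$-fields that generates it. For every partial sum, the functions $L$ then increase to their limit, so the evaluations converge by \ref{L3}. We may therefore assume that $W$, $Y$ and $Z$ are finitely valued.

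For a $[0,1]$-valued function $\vartheta$ on the support of $Y$, put $H(\vartheta):=h(\E[\vartheta(Y)])-\E[h(\vartheta(Y))]$. At an interior point, the second derivative of $H$ in a direction $\eta$ is $\E[g(\vartheta)\eta^2]-g(\E[\vartheta])(\E[\eta])^2$. It is nonnegative, because the Cauchy--Schwarz and Jensen inequalities give
\[
(\E[\eta])^2\le\E[g(\vartheta)\eta^2]\,\E[1/g(\vartheta)]\le\E[g(\vartheta)\eta^2]/g(\E[\vartheta]).
\]
So $H$ is convex, as in \citet{lo}. Write $\bar F_W$ for the survival function of $W$. Since $\rho_h(W+y)=\rho_h(W)+y$ for every constant $y$,
\[
\rho_h(W+Y)-\rho_h(W)-\E[Y]=\int_\R H\bigl(\bar F_W(x-\cdot)\bigr)\dd x .
\]
The function $\bar F_{W+Z}$ is an average of translates of $\bar F_W$. The integral is convex in $\bar F_W$ and invariant under translation, so \eqref{eq:submod} follows.

\emph{(ii)$\Rightarrow$(iii)$\Rightarrow$(iv).} For submodular $C$, the marginal costs in \eqref{eq:seniority} fall as $A$ grows. The Shapley value averages these rules over all orderings of the agents, so it is a PMAS too. The second implication is immediate.

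\emph{(iv)$\Rightarrow$(i). Step 1: an inequality for chains.} For $s\le t$, put
\[
J(s,t):=h\Bigl(\frac{s+t}2\Bigr)-\frac{h(s)+h(t)}2\ge0.
\]
For finitely valued $W$, put $\Theta(W):=\sum_xJ(\P(W>x),\P(W\ge x))$. Let $Z$ and $Z'$ be fair Bernoulli variables, with $W,Z,Z'$ independent. If $\eta>0$ is smaller than the gaps between the atoms of $W$, the definition of $\rho_h$ gives
\[
\rho_h(W+\eta Z')-\rho_h(W)=\eta\bigl(\Theta(W)+\tfrac12\bigr).
\]
Apply (iv) to $(\zeta_1,\zeta_2,\zeta_3)=(W,Z,\eta Z')$ with $\eta$ small. The inequality $C_3(\{1,2,3\})\le C_3(\{1,3\})$ becomes $\Theta(W+Z)\le\Theta(W)$.

Take points $w_k=(s_k,t_k)$ with $0<s_0\le t_0\le s_1\le\dots\le s_N\le t_N<1$. Choose $W$ with $\P(W>-k)=s_k$ and $\P(W\ge-k)=t_k$ for $0\le k\le N$. Spread its remaining mass over finitely many non-integer atoms, each of mass at most $\delta$. For $t-s\le\delta$ we have $J(s,t)\le\frac12\int_s^t(h'(r)-h'(r+\delta))\dd r$, where $h':=0$ on $(1,\infty)$. So the non-integer atoms contribute at most $h(\delta)/2$ to $\Theta(W)$. For $0\le k<N$, the point $-k$ contributes $J((w_k+w_{k+1})/2)$ to $\Theta(W+Z)$. Letting $\delta\to0$ gives
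\begin{equation}\label{eq:chain}
\sum_{k=0}^{N-1}J\Bigl(\frac{w_k+w_{k+1}}2\Bigr)\le\sum_{k=0}^NJ(w_k).
\end{equation}

\emph{Step 2: smooth approximations.} Let $h_\delta$ be the convolution of $h$ with a smooth probability density supported in $[-\delta,\delta]$. Put $g_\delta:=-h_\delta''\ge0$ on $(\delta,1-\delta)$. Averaging \eqref{eq:chain} over translated chains shows that it holds for $h_\delta$ on this interval. Take $w_k=(c_k,c_k+\varepsilon d_k)$ with $c_k$ strictly increasing and $d_k\ge0$, multiply by $8/\varepsilon^2$, and let $\varepsilon\to0$. This gives \eqref{eq:chain} with $J$ replaced by $Q(c,d):=g_\delta(c)d^2$ and $w_k$ replaced by $(c_k,d_k)$. By continuity, it remains true for nondecreasing $c_k$.

For $a<b$ and $x,y\ge0$, apply it to the sequence
\[
(a,0),\ (a,\tfrac1Rx),\ \dots,\ (a,x),\ (b,y),\ (b,\tfrac{R-1}Ry),\ \dots,\ (b,0).
\]
Since $Q$ vanishes at both ends, the right side is the sum over consecutive pairs of the average of their two $Q$-values. Each of the $2R$ steps with a fixed first coordinate contributes $O(R^{-2})$ to the difference of the two sides. Letting $R\to\infty$ leaves
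\[
Q\Bigl(\frac{a+b}2,\frac{x+y}2\Bigr)\le\frac{Q(a,x)+Q(b,y)}2 .
\]
This inequality persists when $g_\delta$ is replaced by $g_\delta+\delta$, because $d^2$ is convex. Put $\omega_\delta:=1/(g_\delta+\delta)$, and choose $x=\omega_\delta(a)$ and $y=\omega_\delta(b)$. We obtain $\omega_\delta((a+b)/2)\ge(\omega_\delta(a)+\omega_\delta(b))/2$. As $\omega_\delta$ is continuous, it is concave.

\emph{Step 3: the limit.} As $\delta\to0$, the measures $\mathrm ds/\omega_\delta(s)$ converge vaguely on $(0,1)$ to $m_h$. On any compact subinterval, the positive concave function $\omega_\delta$ lies within a constant factor of $\omega_\delta(1/2)$, uniformly for small $\delta$. If $m_h=0$, then $h$ is the identity. Otherwise $m_h$ is nonzero and locally finite, so $\omega_\delta(1/2)$ stays bounded away from $0$ and $\infty$. A subsequence of $(\omega_\delta)$ then converges locally uniformly to a positive concave function $\omega$, and $m_h(\mathrm ds)=\mathrm ds/\omega(s)$. Thus $h\in\Hs$.
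\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hetero}]
A concave difference of two distortions vanishes at $0$ and $1$, so it is nonnegative. Hence each $h_A$ is one of the $h_i$. For $A\subseteq B$, the difference $h_A-h_B$ is concave, which means that $m_{h_B}\le m_{h_A}$. Put $\ell_{i,A}:=L_{X_{A\cap[i]}}-L_{X_{A\cap[i-1]}}$, which is nonnegative by \ref{L2}. For $i\in A\subseteq B$, Theorem~\ref{thm:convex} applied to $h_B$ gives the first inequality in
\[
C_i(B)-\mu_i=\langle h_B,\ell_{i,B}\rangle\le\langle h_B,\ell_{i,A}\rangle\le\langle h_A,\ell_{i,A}\rangle=C_i(A)-\mu_i .
\]
The shares in \eqref{eq:seniority} sum to $C(A)$, so the rule is a PMAS.
\end{proof}

\end{document}
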